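\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newenvironment{demo}{\trivlist\item[\hskip\labelsep{\rm Proof.}]}%
{\hfill$\square$\endtrivlist}

\def\eef{\mathbf{E}}
\def\iif{\mathbf{I}}
\def\rrf{\mathbf{R}}
\def\zzf{\mathbf{Z}}
\def\fc{\mathcal{F}}
\def\lc{\mathcal{L}}
\def\mc{\mathcal{M}}
\def\rc{\mathcal{R}}

\begin{document}
\title{THE LAW OF BROWNIAN LOCAL MAXIMA OF GIVEN RANGES, BY TIME REVERSAL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a two-sided Brownian motion and let $a\ge b>0$. Leuridan proved that
$$\mc_{a,b}=\{t\in\rrf : B_t=\max_{[t-a,t+b]}B\}$$
is a stationary renewal process, and he found its law. We give a short proof
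based on the strong Markov property and one time reversal. The first positive
point of $\mc_{a,b}$ is a sum of two independent times, whose laws depend only
on $a$ and only on $b$ respectively. This determines the law of the durations
and the correlation functions. The same time reversal gives the L\'evy measure
of the associated regenerative set.
\end{abstract}

\begin{flushleft}
{\it Mathematics Subject Classification}: 60J65, 60G55.\\
{\it Keywords}: Brownian motion, local maximum, renewal process, time reversal,
regenerative set, subordinator.
\end{flushleft}

\section{Introduction}

Let $B=(B_t)_{t\in\rrf}$ be a two-sided Brownian motion with $B_0=0$. For
$a,b\ge0$, call $\mc_{a,b}$ the set of times $t$ at which $B$ attains its
maximum over $[t-a,t+b]$. This random set is closed and stationary, and
$$\mc_{a,b}=\mc_{a,0}\cap\mc_{0,b}.$$
Reversing time exchanges $a$ and $b$, so we fix $a\ge b>0$. The purpose of this
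note is to give a short proof of Leuridan's description of the law of
$\mc_{a,b}$, which is Theorem~\ref{main} below.

Two proofs are available. In \cite{Leuridan}, Leuridan computes the correlation
functions from the joint density of the maximum, its position and the final
value, treating separately the ways in which windows can overlap. He then
applies inclusion--exclusion. He also derives the renewal property from a local
time on $\mc_{a,0}$, but still needs the two-point function to identify the
law. In \cite{Pitman-Tang}, Pitman and Tang recover the theorem from the
position of the extremum in a sliding window. Using Denisov's decomposition and
excursion theory, they show that this position is a Markov process and compute
its semigroup.

Our idea is to compute only the law of the first positive point, since that law
determines a stationary renewal process. To reach this point, one waits for
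$\mc_{a,0}$ and then for $\mc_{0,b}$. The second wait has a classical law. So
does the first, because $\mc_{a,0}$ read backwards is a copy of $\mc_{0,a}$.
The renewal property follows from the strong Markov property at the end of the
first wait. Besides these Markov and invariance properties, we need only the
law of the Brownian first passage process. The proof occupies Sections~2 to~4.
Section~5 is a complement, which recovers the L\'evy measure found in
\cite{Leuridan}.

Several ingredients come from earlier work. The regeneration at points of
$\mc_{a,0}$, and the renewal equation linking the durations to the two-point
function, are in \cite{Leuridan}. For $a=b$, the law of the first point given
in Proposition~\ref{first} is due to Pitman and Tang, who obtain it by computing
Laplace transforms and note that they have no simple explanation for it. The
time reversal supplies one. Abramson and Evans \cite{Abramson-Evans} locate the
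next contact point of a Lipschitz minorant by a similar two-step search. For
that model, in which maxima are selected by slopes, the tail of the durations is
also a convolution of two one-sided factors \cite{Leuridan2}. Finally, the
renewal property of extrema selected by their depth goes back to Neveu and
Pitman \cite{Neveu-Pitman}.

\section{Two direct computations}

We write $\lc$ for the Laplace transform of a function or a measure on
$\rrf_+$, always evaluated at $\theta>0$. For $0<b\le\infty$, set
$$v_b(r)=(r\wedge b)^{-1/2}\quad\text{for } r>0.$$
For $0<b<\infty$, set $J_b=\inf(\mc_{0,b}\cap\rrf_+)$. This time is a function
of $(B_t)_{t\ge0}$. Its law is classical, and we compute it as in
\cite[Section 2.2]{Pitman-Tang}.

\begin{lemm}\label{J} {\bf (The first point of $\mc_{0,b}$)}
Almost surely, $0<J_b<\infty$ and $B_{J_b}=\max_{[0,J_b]}B$. Moreover,
$$\eef[e^{-\theta J_b}]=\frac{1}{\sqrt b\;\theta\,\lc v_b(\theta)}.$$
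\end{lemm}

\begin{demo}
The passage times $\tau_x=\inf\{t\ge0:B_t>x\}$, $x\ge0$, form a subordinator
without drift, whose L\'evy measure $\nu$ satisfies
$\nu[r,\infty)=\sqrt{2/(\pi r)}$ (see \cite[Section 6.2]{Karatzas-Shreve}). Let
$\ell>0$ be the level of its first jump of size at least $b$.

The path first reaches $\ell$ at time $\tau_{\ell-}$ and does not exceed $\ell$
before $\tau_\ell$, so $\tau_{\ell-}\in\mc_{0,b}$. If some
$t\in[0,\tau_{\ell-})$ belonged to $\mc_{0,b}$, the level
$x=\max_{[0,t]}B<\ell$ would satisfy $\tau_{x-}\le t$ and $\tau_x\ge t+b$,
contrary to the definition of $\ell$. Hence $J_b=\tau_{\ell-}$, which proves
the first assertion.

Now $\ell$ is exponential with rate $\nu[b,\infty)$, and it is independent of
the subordinator formed by the jumps smaller than $b$. As $J_b$ is the value of
that subordinator at $\ell$,
$$\eef[e^{-\theta J_b}]
=\frac{\nu[b,\infty)}{\nu[b,\infty)+\int_{(0,b)}(1-e^{-\theta r})\,\nu(dr)}.$$
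By Fubini's theorem, the denominator equals
$$\theta\int_0^\infty e^{-\theta r}\,\nu[r\wedge b,\infty)\,dr
=\sqrt{2/\pi}\;\theta\,\lc v_b(\theta),$$
and the formula follows.
\end{demo}

The second computation is deterministic. Define
$$h_{a,b}(r)=\left\{\begin{array}{ll}
0&\text{if } r\le b,\\[4pt]
\dfrac1{\pi r}\Big(\sqrt{r/b-1}+\sqrt{(r/a-1)_+}\Big)
&\text{if } b\le r\le a+b,\\[10pt]
\dfrac1{\pi\sqrt{ab}}&\text{if } r\ge a+b.
\end{array}\right.$$

\begin{lemm}\label{conv} {\bf (The convolution of $v_a$ and $v_b$)}
For $r>0$, we have $(v_a*v_b)(r)=\pi+\pi\int_0^r h_{a,b}(s)\,ds$. Equivalently,
$$\theta\,\lc v_a(\theta)\,\lc v_b(\theta)=\pi\big(1+\lc h_{a,b}(\theta)\big).$$
This also holds for $a=\infty$.
\end{lemm}

\begin{demo}
Rescaling the variable of integration gives
$$(v_a*v_b)(r)=\int_0^1\Big(y\wedge\frac ar\Big)^{-1/2}
\Big((1-y)\wedge\frac br\Big)^{-1/2}dy.$$
For $r\le b$, this is $\int_0^1(y(1-y))^{-1/2}dy=\pi$. The integrand is
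continuous, nondecreasing and piecewise $C^1$ in $r$. For $r<a+b$, the
conditions $y>a/r$ and $1-y>b/r$ exclude each other, so its derivative in $r$ is
$$\frac{\iif_{[y>a/r]}}{2\sqrt{ar(1-y)}}+\frac{\iif_{[1-y>b/r]}}{2\sqrt{bry}}.$$
The integral of this expression over $y\in(0,1)$ is $\pi h_{a,b}(r)$, so
Tonelli's theorem gives the formula for $r\le a+b$. For $r\ge a+b$, cutting the
convolution integral at $a$ and at $r-b$ gives
$$(v_a*v_b)(r)=2\sqrt{a/b}+\frac{r-a-b}{\sqrt{ab}}+2\sqrt{b/a},$$
whose slope is $1/\sqrt{ab}=\pi h_{a,b}(r)$.
\end{demo}

\section{Application to $\mc_{a,b}$: the first positive point}

We begin with two observations on the paths. The first is that, if
$s\in\mc_{a,0}$ and $t\ge s$, then
\begin{equation}\label{forget}
t\in\mc_{a,0}\iff B_t=\max_{[s\vee(t-a),\,t]}B.
\end{equation}
Indeed, on the part of $[t-a,t]$ that precedes $s$, the path does not exceed
$B_s$.

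The second is that, almost surely,
\begin{equation}\label{gap}
\mc_{a,0}\cap(s,s+b)=\emptyset\quad\text{for every } s\in\mc_{a,b}.
\end{equation}
Indeed, a point $t$ of this intersection would satisfy $B_t\ge B_s$, since
$b\le a$. It would thus be a second local maximum at height $B_s$. But the
maxima of $B$ over two disjoint segments with rational endpoints are almost
surely distinct, because their difference has as an independent summand the
Gaussian increment between the segments. In particular, points of $\mc_{a,b}$
are at least $b$ apart.

For $t\in\rrf$, let $\fc_t$ be the completed $\sigma$-field generated by the
increments of $B$ before $t$, and set
$$D_t=\inf(\mc_{a,0}\cap[t,\infty)).$$
This is a stopping time, since $\mc_{a,0}$ is the zero set of the continuous
adapted process $s\mapsto\max_{[s-a,s]}B-B_s$.

\begin{prop}\label{first} {\bf (Law of the first point)}
\begin{enumerate}
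\item For every $t\in\rrf$, the variable $D_t-t$ has the law of $J_a$.
\item The first positive point $T_1$ of $\mc_{a,b}$ exists almost surely. It has
the law of $J_a+J'_b$, where $J'_b$ is a copy of $J_b$ independent of $J_a$.
\end{enumerate}
\end{prop}

\begin{demo}
Let $r\ge0$. The reversed process $(B_{t+r-s}-B_{t+r})_{s\in\rrf}$ is a
two-sided Brownian motion, and its set $\mc_{0,a}$ is the image of $\mc_{a,0}$
under $s\mapsto t+r-s$. Hence
$$P[D_t-t>r]=P\big[\mc_{a,0}\cap[t,t+r]=\emptyset\big]
=P\big[\mc_{0,a}\cap[0,r]=\emptyset\big]=P[J_a>r].$$
This proves the first point. In particular $D_t$ is finite, and by the strong
Markov property,
$$B^{(t)}=(B_{D_t+r}-B_{D_t})_{r\ge0}$$
is a Brownian motion independent of $\fc_{D_t}$.

Every nonnegative point of $\mc_{a,b}$ lies in $\mc_{0,b}\cap[D_0,\infty)$. The
first point of the latter set is $T=D_0+J_b(B^{(0)})>0$. Lemma~\ref{J} gives
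$B_T=\max_{[D_0,T]}B$, so $T\in\mc_{a,0}$ by (\ref{forget}). Thus $T_1=T$,
which proves the second point.
\end{demo}

\section{Independence and law of the durations}

Being stationary and almost surely nonempty, $\mc_{a,b}$ is almost surely
unbounded in both directions. We list its points in increasing order as
$(T_k)_{k\in\zzf}$, with $T_0\le0<T_1$.

\begin{theo}\label{main} {\bf (Law of $\mc_{a,b}$, Leuridan \cite{Leuridan})}
\begin{enumerate}
\item The durations $T_{k+1}-T_k$, $k\ne0$, are independent and identically
distributed, and their sequence is independent of $(T_0,T_1)$.
\item Their common density is the locally finite sum
$$g_{a,b}=\sum_{n=1}^\infty(-1)^{n-1}h_{a,b}^{*n}.$$
\item The pair $(T_0,T_1)$ has density
$$(t_0,t_1)\mapsto\frac{\iif_{[t_0<0<t_1]}}{\pi\sqrt{ab}}\;g_{a,b}(t_1-t_0).$$
\item For every $n\ge1$, the $n$-point correlation function of $\mc_{a,b}$,
that is, the density of the mean number of $n$-tuples of distinct points, is
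given for $t_1<\dots<t_n$ by
$$f_n(t_1,\dots,t_n)=\frac1{\pi\sqrt{ab}}\prod_{k=1}^{n-1}h_{a,b}(t_{k+1}-t_k).$$
\end{enumerate}
\end{theo}

\begin{demo}
We drop the indices $a,b$ from $\mc_{a,b}$, $h_{a,b}$ and $g_{a,b}$. There are
three steps.

\medskip
1. {\it Independence on the positive half-line.} For $t>0$, let $\Delta_t$ be
the distance between the first two points of $\mc\cap[t,\infty)$. This set is
contained in $[D_t,\infty)$, so (\ref{forget}) shows that $\Delta_t$ is a fixed
function of $B^{(t)}$. Hence $\Delta_t$ is independent of $\fc_{D_t}$, and its
law $\mu$ does not depend on $t$. On the other hand, (\ref{gap}) gives
$$\mc\cap(0,t)=\{s\in(0,t): s+b\le D_t\ \text{ and }\ B_s=\max_{[s-a,s+b]}B\},$$
so this set is $\fc_{D_t}$-measurable.

Fix $n\ge1$. For $t>0$ and Borel sets $A_1,\dots,A_{n-1}\subset(0,t)$, the event
$$H=[T_1\in A_1;\ \dots;\ T_{n-1}\in A_{n-1};\ T_n\ge t]$$
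depends only on $\mc\cap(0,t)$, and $T_{n+1}-T_n=\Delta_t$ on $H$. Therefore,
for every Borel set $C$,
$$P[H;\ T_{n+1}-T_n\in C]=P[H]\,\mu(C).$$
As $t$ and the $A_k$ vary, these events are stable under intersection and
generate $\sigma(T_1,\dots,T_n)$, and countably many of them cover the sample
space. So $T_{n+1}-T_n$ has law $\mu$ and is independent of $(T_1,\dots,T_n)$.

\medskip
2. {\it Identification of $\mu$.} The mean measure of $\mc$ is locally finite
and invariant under translations, so it equals $c\,dt$ for some constant $c$.
Let $U=\sum_{n\ge0}\mu^{*n}$. By Step~1,
$$\frac c\theta=\sum_{n\ge1}\eef[e^{-\theta T_n}]
=\eef[e^{-\theta T_1}]\,\lc U(\theta).$$
Proposition~\ref{first} and Lemmas~\ref{J} and~\ref{conv} then give
$$\lc U(\theta)=c\sqrt{ab}\;\theta\,\lc v_a(\theta)\,\lc v_b(\theta)
=c\pi\sqrt{ab}\,\big(1+\lc h(\theta)\big).$$
Since $U$ has mass $1$ at the origin, we obtain
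\begin{equation}\label{U}
c=\frac1{\pi\sqrt{ab}}\qquad\text{and}\qquad U(dr)=\delta_0(dr)+h(r)\,dr.
\end{equation}
The identity $\mu*U=U-\delta_0$ now reads $\mu=h-\mu*h$, where functions are
identified with measures. After $N$ iterations, the remainder $\pm\mu*h^{*N}$
vanishes on $[0,Nb]$. Hence $\mu$ has density $g$.

\medskip
3. {\it Extension to the whole line.} For every Borel function $F\ge0$ on
$\rrf^n$,
\begin{equation}\label{consecutive}
\eef\sum_{j\in\zzf}F(T_{j+1},\dots,T_{j+n})
=c\int_{\rrf^n}F(t_1,\dots,t_n)\prod_{k=1}^{n-1}g(t_{k+1}-t_k)\,dt_1\cdots dt_n.
\end{equation}
If $F$ vanishes for $t_1\le0$, this follows from Steps~1 and~2, because
$\sum_{j\ge1}P[T_j\in dt]=c\,dt$ on $(0,\infty)$. Both sides are invariant under
a common translation of the arguments of $F$, so the general case follows by
monotone convergence.

Take $n=2m$ and multiply $F$ by $\iif_{[t_m\le0<t_{m+1}]}$. Only the term
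$j=-m$ remains on the left, so $(T_{1-m},\dots,T_m)$ has density
$$c\;\iif_{[t_0<0<t_1]}\prod_{|k|<m}g(t_{k+1}-t_k).$$
This proves the first three assertions.

Finally, sort the increasing $n$-tuples of points of $\mc$ according to the
differences $k_1,\dots,k_{n-1}\ge1$ between their successive indices.
Integrating out the intermediate points in (\ref{consecutive}) shows that each
class has mean density $c\prod_i g^{*k_i}(t_{i+1}-t_i)$. Summing over the $k_i$
gives $f_n$, since $\sum_{k\ge1}g^{*k}=h$ almost everywhere by (\ref{U}).
\end{demo}

\begin{rema}\label{closed} {\bf (A product formula)}
Let $\Psi(x)={}_1F_1(-\frac12;\frac12;-x)=\sum_{n\ge0}\frac{(-x)^n}{(1-2n)\,n!}$.
Expanding the exponential in the proof of Lemma~\ref{J} gives
$\eef[e^{-\theta J_b}]=1/\Psi(b\theta)$. Since $1-\lc\mu=1/\lc U$, Step~2 yields
$$1-\eef[e^{-\theta(T_2-T_1)}]
=\frac{\pi\sqrt{ab}\;\theta}{\Psi(a\theta)\,\Psi(b\theta)}.$$
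The case $a=b$ of this formula is in \cite{Pitman-Tang}.
\end{rema}

\section{The L\'evy measure of the regenerative set $\rc_a$}

Consider the closed set
$$\rc_a=\{t\ge0:B_t=\max_{[(t-a)_+,t]}B\},$$
which agrees with $\mc_{a,0}$ on $[a,\infty)$. The equivalence (\ref{forget})
holds for $\rc_a$ as well, so $\rc_a$ is regenerative by the strong Markov
property. The origin is not isolated in it, and by regeneration no point is. By
Maisonneuve's theorem \cite[Theorem 2.1]{Bertoin}, a regenerative set without
isolated points is the closed range of a subordinator, unique up to a linear
change of time. Call $\sigma$ this subordinator, $d$ its drift and $G_a$ the
tail of its L\'evy measure. It is not killed, since $\rc_a$ is unbounded.

The two formulas below are those of \cite{Leuridan}. Here they follow from the
first point of Proposition~\ref{first}.

\begin{theo} {\bf (Description of $G_a$)}
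The drift is zero and, for a suitable speed of $\sigma$,
$$G_a(r)\,dr=\sqrt{2\pi a}\;P[J_a\in dr].$$
Consequently, with $u=\sqrt{2/\pi}\;v_\infty$,
$$\lc G_a(\theta)=\frac{\sqrt{2\pi a}}{\Psi(a\theta)}
\qquad\text{and}\qquad
G_a=\sum_{n=0}^\infty(-1)^n\,u*h_{\infty,a}^{*n}.$$
In particular $G_a(r)=\sqrt{2/(\pi r)}$ for $0<r\le a$, which is the
normalization used in \cite{Leuridan}.
\end{theo}

\begin{demo}
Let $V=\int_0^\infty P[\sigma_l\in\cdot\,]\,dl$ be the potential measure, so
that $1/\lc V(\theta)=\theta\,(d+\lc G_a(\theta))$. Let $W$ be the convolution
of $V$ with the law of $J_a$.

For $t\ge a$, the first value of $\sigma$ beyond $t$ is almost surely $D_t$. The
strong Markov property of $\sigma$ and Proposition~\ref{first} give
$V(t+A)=W(A)$ for every Borel set $A\subset(0,\infty)$. As this holds for all
$t\ge a$, the measure $W$ is invariant under shifts to the right. Hence
$W(dr)=\kappa\,dr$ on $(0,\infty)$ for some $\kappa>0$, and taking Laplace
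transforms gives
$$d+\lc G_a(\theta)=\kappa^{-1}\,\eef[e^{-\theta J_a}].$$
Letting $\theta\to\infty$ shows that $d=0$. A linear change of time brings
$\kappa^{-1}$ to $\sqrt{2\pi a}$. This proves the first assertion, and
Remark~\ref{closed} gives the expression of $\lc G_a$.

By Lemma~\ref{J}, we also have
$\lc G_a(\theta)=\sqrt{2\pi}/(\theta\,\lc v_a(\theta))$. Lemma~\ref{conv},
applied to the pair $(\infty,a)$, turns this into
$(1+\lc h_{\infty,a})\,\lc G_a=\lc u$. Thus $G_a=u-G_a*h_{\infty,a}$ almost
everywhere, and everywhere on $(0,\infty)$ by right-continuity. Since
$h_{\infty,a}$ vanishes on $[0,a]$, iterating this identity gives the series.
\end{demo}

\end{document}
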